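\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cB}{\mathcal{B}}

\title{On the number of maximal cliques in $c$-closed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $c$-closed if any two non-adjacent vertices have fewer than $c$ common neighbours. Let $f(n,c)$ be the largest number of maximal cliques in such a graph on $n$ vertices. Fox, Roughgarden, Seshadhri, Wei and Wein showed that, for fixed $c\geq 2$, the order of $f(n,c)$ lies between $n^{3/2}$ and $n^{2-2^{1-c}}$, and asked for the correct dependence on $n$. We prove that their lower bound is tight only for $c=2$: we have $f(n,c)=\Omega(n^{8/5})$ for $c\geq 3$ and $f(n,c)=\Omega(n^{7/4})$ for $c\geq 7$.

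The exponent $7/4$ is best possible among $K_4$-free graphs. We also show that for $r\geq 4$ and $t\geq 7$, the maximum number of triangles in a $K_r$-free graph with no induced $K_{2,t}$ is $\Theta(n^{7/4})$.
\end{abstract}

\section{Introduction}

Counting maximal cliques is a classical problem of extremal graph theory. Moon and Moser \cite{MM} proved that an $n$-vertex graph has at most $3^{n/3}$ of them, and that this can be attained. The networks that arise in practice have far fewer. To explain this, Fox, Roughgarden, Seshadhri, Wei and Wein \cite{FRSWW} proposed a deterministic model of triadic closure, the tendency of people with many common friends to be friends themselves. They call a graph \emph{$c$-closed} if any two distinct vertices with at least $c$ common neighbours are adjacent. This notion has since become a standard parameter in the design of graph algorithms (see, for example, \cite{KKS,RS}).

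Write $f(n,c)$ for the largest number of maximal cliques in a $c$-closed graph on $n$ vertices. The main result of \cite{FRSWW} is that
\begin{equation}\label{eq:upper}
f(n,c)\leq \min\left\{3^{(c-1)/3}n^2,\ 4^{(c+4)(c-1)/2}n^{2-2^{1-c}}\right\}.
\end{equation}
In the other direction, the same paper shows that $f(n,c)=\Omega(c^{-3/2}2^{c/2}n^{3/2})$ for $c\geq 2$, by modifying a blow-up of a dense graph of girth five. The exponents agree when $c=2$, a case treated earlier by Eschen, Ho\`ang, Spinrad and Sritharan \cite{EHSS}. For every $c\geq 3$ there is a polynomial gap, and the authors of \cite{FRSWW} posed the problem of finding the true dependence on $n$. As far as we know, no lower bound of larger order than $n^{3/2}$ has been obtained for any fixed $c$.

We show that the exponent $3/2$ is not the truth.

\begin{theorem}\label{thm:seven}
For every $c\geq 7$, we have $f(n,c)=\Omega(n^{7/4})$. Moreover, the largest number of maximal cliques in a $K_4$-free $c$-closed graph on $n$ vertices is $\Theta_c(n^{7/4})$.
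\end{theorem}

A second construction, with a smaller exponent, works for all the remaining values of $c$.

\begin{theorem}\label{thm:three}
For every $c\geq 3$, we have $f(n,c)=\Omega(n^{8/5})$.
\end{theorem}

Together with \eqref{eq:upper}, this shows that $f(n,c)=O_c(n^{3/2})$ if and only if $c\leq 2$. Our results do not determine the exponent of $f(n,c)$ for any $c\geq 3$. For instance, for $c=3$ they place it between $8/5$ and $7/4$.

Our last result concerns induced Tur\'an problems. Loh, Tait, Timmons and Zhou \cite{LTTZ} proved that a $K_r$-free graph with no induced $K_{2,t}$ has $O_{r,t}(n^{3/2})$ edges, just as if $K_{2,t}$ were forbidden as a subgraph. They also studied the number of cliques in such graphs, and for triangles their bound is $O_{r,t}(n^2)$. When $K_{2,t}$ is forbidden as a subgraph, the maximum number of triangles is $\Theta_t(n^{3/2})$, by a result of Alon and Shikhelman \cite{AS}. We determine the order of magnitude in the induced setting, and it lies strictly between the two.

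\begin{theorem}\label{thm:induced}
For any $r\geq 4$ and $t\geq 7$, the maximum number of triangles in an $n$-vertex $K_r$-free graph with no induced copy of $K_{2,t}$ is $\Theta_{r,t}(n^{7/4})$.
\end{theorem}

Our approach comes from the work of Janzer, Longbrake and Yepremyan \cite{JLY} on the generalized Tur\'an number of complete bipartite graphs, and Section \ref{sec:overview} explains how. Section \ref{sec:prelim} contains the standard facts that we need. Theorems \ref{thm:seven} and \ref{thm:induced} are proved in Section \ref{sec:seven}, and Theorem \ref{thm:three} in Section \ref{sec:three}.

\section{Proof overview}\label{sec:overview}

Janzer, Longbrake and Yepremyan \cite{JLY} construct $K_{s,t}$-free graphs with very many copies of $K_{a,b}$ in two steps. They start from an incidence geometry in which linear algebra forces small dense subgraphs to appear much more often than the edge density predicts. They then keep only an \emph{evasive} family of objects, which bounds the common neighbourhoods but preserves this excess. A similar approach was found independently by Pohoata, Tidor and Yu \cite{PTY}, and both ingredients have earlier roots in \cite{MST,ST}.

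We follow the same two steps, with one change. If all codegrees of a graph are bounded, then it has only $O(n^{3/2})$ cliques, so we need many pairs of vertices for which evasiveness fails. In \cite{JLY}, exceptional configurations are removed by deleting vertices. Here we want them to be plentiful, and we arrange that the exceptional pairs are precisely the edges.

Let $n\approx q^4$ and consider the projective plane over $\FF_{q^2}$. If we choose $q^2$ points and $q^2$ lines at random, we expect about $q^2$ incidences among them. A \emph{Baer subplane}, that is, a copy of the plane over $\FF_q$, has about the same number of points and lines, but it has about $q^3$ incidences. We take a tripartite graph whose vertices are the points, the lines and a family $\cB$ of about $q^4$ Baer subplanes, with edges given by incidence. It has about $q^7=n^{7/4}$ triangles, all of which are maximal cliques.

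There are about $q^8$ Baer subplanes in total. A pair of points, a pair of lines, or a point and a line missing it, lies in about $q^4$ of them. A point and a line through it lie in about $q^5$. So, if $\cB$ contains a $q^{-4}$ fraction of all Baer subplanes, we may hope that
\begin{itemize}
\item any two points, and any two lines, lie in boundedly many members of $\cB$,
\item any non-incident point and line lie in boundedly many members of $\cB$,
\item any two members of $\cB$ share boundedly many points and lines.
\end{itemize}
These conditions make the graph $c$-closed, while a typical incident pair still has about $q$ common neighbours.

The third condition is the difficult one. Every Baer subplane shares $q+1$ collinear points with about $q^5$ others. In a random family of the required density, each member therefore has about $q$ bad partners, and deletion does not help. Instead, we identify the plane with $\FF_{q^6}^*/\FF_{q^2}^*$ and let $\cB$ consist of the multiplicative translates of one subplane. We will prove that the subplane defined by
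$$U=\mathrm{span}_{\FF_q}\{1,\theta,\theta^3\}$$
works whenever $\theta$ generates a normal basis of $\FF_{q^6}$ over $\FF_q$. The main point is that $U$ is a \emph{Sidon space}, a notion introduced by Bachoc, Serra and Z\'emor \cite{BSZ} and studied by Roth, Raviv and Tamo \cite{RRT}.

For Theorem \ref{thm:three} we can afford only two common neighbours, so we need a geometry in which the relevant equations have unique solutions. We start from a coset complex of the kind used by Kaufman and Oppenheim \cite{KO} to build high-dimensional expanders. Each of its edges lies in $q$ triangles, but it has too many vertices. We shrink it by taking the quotient by a subgroup that evades the commutators responsible for short cycles. This leaves $3q^5$ vertices and $q^8$ triangles.

\section{Preliminaries}\label{sec:prelim}

We will use the normal basis theorem in the following form.

\begin{proposition}[Theorem 2.35 in \cite{LN}]\label{prop:normal}
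For every prime power $q$, there is some $\theta\in\FF_{q^6}$ such that $\theta,\theta^q,\dots,\theta^{q^5}$ are linearly independent over $\FF_q$.
\end{proposition}

The only algebraic geometry that we need is a special case of B\'ezout's inequality.

\begin{lemma}\label{lem:bezout}
Over an algebraically closed field, let $S\subseteq \PP^2\times\PP^2$ be the common zero set of some bilinear forms. If there is a bilinear form which vanishes at no point of $S$, then $|S|\leq 6$.
\end{lemma}

\begin{proof}
Under the Segre embedding, $\PP^2\times \PP^2$ becomes a variety of degree $6$ in $\PP^8$, and $S$ is its intersection with a linear subspace. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, $S$ has at most $6$ irreducible components. Since $S$ misses a hyperplane, each of them is a point.
\end{proof}

Next, we recall the definition of a Baer subplane. Let $K=\FF_{q^2}$, let $L$ be a three-dimensional vector space over $K$, and let $\Pi$ be the projective plane whose points and lines are the one- and two-dimensional $K$-subspaces of $L$. A \emph{Baer subspace} is the $\FF_q$-span $U$ of a $K$-basis of $L$. The \emph{Baer subplane} $B(U)$ consists of the points that have coordinates in $\FF_q$ with respect to this basis, and of the lines that have an equation with coefficients in $\FF_q$. Thus its points are the subspaces $Ku$ with $u\in U\setminus\{0\}$. Note that $B(\kappa U)=B(U)$ for all $\kappa\in K^*$.

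\begin{observation}\label{obs:baer}
A Baer subplane $B$ is a projective plane of order $q$. In particular, it has $(q^2+q+1)(q+1)$ incident point--line pairs, the line through two points of $B$ is a line of $B$, and the intersection of two lines of $B$ is a point of $B$.
\end{observation}

The following criterion controls the intersection of two Baer subplanes.

\begin{lemma}\label{lem:eigen}
Let $U$ and $U'$ be Baer subspaces such that $\dim_{\FF_q}(U\cap \kappa U')\leq 1$ for all $\kappa\in K^*$. Then $B(U)$ and $B(U')$ have at most three common points.
\end{lemma}

\begin{proof}
Let $\sigma:L\to L$ raise all coordinates to the $q$th power with respect to a basis of $U$, and define $\sigma'$ in the same way using $U'$. These maps fix $U$ and $U'$ pointwise, respectively, and $h=\sigma'\circ\sigma$ is $K$-linear. A common point has the form $Ku$, where $u=\kappa u'$ for some non-zero $u\in U$, $u'\in U'$ and $\kappa\in K$. Then
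$$h(u)=\sigma'(\kappa u')=\kappa^q u'=\kappa^{q-1}u.$$
Suppose that two common points $Ku_1$ and $Ku_2$, with scalars $\kappa_1$ and $\kappa_2$, give the same eigenvalue. Then $\kappa_1/\kappa_2\in\FF_q$, so $u_1$ and $u_2$ both lie in $U\cap\kappa_1U'$, and the points coincide. As $h$ has at most three eigenvalues, the lemma follows.
\end{proof}

Finally, our upper bounds use the result of Loh, Tait, Timmons and Zhou mentioned in the introduction. We include the short proof.

\begin{lemma}[\cite{LTTZ}]\label{lem:edges}
An $n$-vertex $K_r$-free graph with no induced $K_{2,t}$ has $O_{r,t}(n^{3/2})$ edges.
\end{lemma}

\begin{proof}
By Ramsey's theorem, two non-adjacent vertices have $O_{r,t}(1)$ common neighbours. By Tur\'an's theorem, the neighbourhood of a vertex $v$ contains at least $d(v)^2/(2r)-d(v)/2$ non-adjacent pairs. Summing over $v$ gives $\sum_v d(v)^2=O_{r,t}(n^2)$, and we conclude by the Cauchy--Schwarz inequality.
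\end{proof}

\section{A construction of $7$-closed graphs with many maximal cliques}\label{sec:seven}

Both Theorem \ref{thm:seven} and Theorem \ref{thm:induced} follow from the next statement.

\begin{theorem}\label{thm:explicit}
For every prime power $q$, there is a tripartite $7$-closed graph with $3(q^4+q^2+1)$ vertices and $(q^4+q^2+1)(q^2+q+1)(q+1)$ triangles.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:seven} and \ref{thm:induced}]
Given a large $n$, let $q$ be the largest prime with $3(q^4+q^2+1)\leq n$, so that $q=\Theta(n^{1/4})$. Add isolated vertices to the graph from Theorem \ref{thm:explicit} until it has $n$ vertices. The result is $7$-closed, so it is $c$-closed for all $c\geq 7$ and has no induced $K_{2,t}$ for any $t\geq 7$. It has $\Omega(n^{7/4})$ triangles. Being tripartite, it is $K_4$-free, so each triangle is a maximal clique. This proves all the lower bounds.

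For the upper bounds, we use a simple form of the recursion from \cite{FRSWW}. Let $G$ be an $n$-vertex $K_r$-free graph with no induced $K_{2,t}$. By Lemma \ref{lem:edges}, every induced subgraph of $G$ has a vertex of degree $O_{r,t}(n^{1/2})$. Hence, the vertices can be ordered so that each has $O_{r,t}(n^{1/2})$ later neighbours. By Lemma \ref{lem:edges} again, these later neighbours span $O_{r,t}(n^{3/4})$ edges. Counting each triangle at its first vertex, we find that $G$ has $O_{r,t}(n^{7/4})$ triangles. This completes the proof of Theorem \ref{thm:induced}.

A $c$-closed graph has no induced $K_{2,c}$. If it is also $K_4$-free, then its maximal cliques are vertices, edges or triangles, so there are $O_c(n^{7/4})$ of them. This completes the proof of Theorem \ref{thm:seven}.
\end{proof}

The evasive family used for Theorem \ref{thm:explicit} is provided by the following lemma.

\begin{lemma}\label{lem:family}
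For every prime power $q$, there is a family $\cB$ of $q^4+q^2+1$ Baer subplanes of $\Pi$ such that:
\begin{enumerate}
\item any two members of $\cB$ have at most three common points and at most three common lines,
\item any two points, and any two lines, belong to at most three members of $\cB$,
\item if a point $P$ does not lie on a line $\ell$, then at most six members of $\cB$ contain both $P$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let the three parts of $G$ be the points of $\Pi$, the lines of $\Pi$ and the members of $\cB$. Each part has size $q^4+q^2+1$. Join a point to the lines through it, and join each $B\in\cB$ to its points and its lines. By Observation \ref{obs:baer}, each $B\in \cB$ lies in exactly $(q^2+q+1)(q+1)$ triangles, which gives the stated count.

We now go through the types of non-adjacent pairs. Two points have one common neighbour among the lines and at most three in $\cB$, so at most four in total. The same holds for two lines. Two members of $\cB$ have at most six common neighbours by the first property, and a non-incident point and line have at most six by the third.

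Let $B\in \cB$ and let $P$ be a point that is not in $B$. Their common neighbours are the lines of $B$ through $P$. There is at most one, since two lines of $B$ meet in a point of $B$. Dually, a line that is not a line of $B$ contains at most one point of $B$. Therefore, $G$ is $7$-closed.
\end{proof}

\subsection{Proof of Lemma \ref{lem:family}}

Take $L=\FF_{q^6}$, viewed as a vector space over $K=\FF_{q^2}$, and write $T=\Tr_{L/K}$. The form $(x,y)\mapsto T(xy)$ is non-degenerate, so the lines of $\Pi$ are the sets
$$\ell_\lambda=\{x\in L: T(\lambda x)=0\},\qquad \lambda\in L^*/K^*.$$
Let $\theta$ be given by Proposition \ref{prop:normal} and put $\theta_i=\theta^{q^i}$ for $0\leq i\leq 5$. The $\theta_i$ are distinct, so $L=\FF_q(\theta)$. Also, no non-empty subset of them sums to zero. Set
$$U=\mathrm{span}_{\FF_q}\{1,\theta,\theta^3\}.$$
The minimal polynomial of $\theta$ over $K$ is a cubic whose coefficient of $X^2$ is $-(\theta_0+\theta_2+\theta_4)\neq 0$. Hence, $1,\theta,\theta^3$ form a $K$-basis of $L$, and $U$ is a Baer subspace. We define
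$$\cB=\{B(\mu U):\mu\in L^*/K^*\}.$$

To describe the lines of these subplanes, let $W$ be the $\FF_q$-span of the basis dual to $1,\theta,\theta^3$ with respect to $T(xy)$. Then $W$ is a Baer subspace, and $T(uw)\in\FF_q$ for all $u\in U$ and $w\in W$. Multiplying the two bases by $\mu$ and $\mu^{-1}$ keeps them dual. The coefficients in the equation of $\ell_\lambda$ with respect to the first basis are the coordinates of $\lambda$ with respect to the second. This gives the following.

\begin{observation}\label{obs:dual}
The line $\ell_\lambda$ belongs to $B(\mu U)$ if and only if the point $K\lambda$ belongs to $B(\mu^{-1}W)$.
\end{observation}

Choose $\rho\in K^*$ with $\Tr_{K/\FF_q}(\rho)=0$, and consider the non-degenerate $\FF_q$-bilinear form $\langle x,y\rangle=\Tr_{L/\FF_q}(\rho xy)$. For $u\in U$ and $w\in W$, we have $\langle u,w\rangle=T(uw)\Tr_{K/\FF_q}(\rho)=0$. Comparing dimensions, we get $W=U^\perp$.

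We first show that $U$ and $W$ are Sidon spaces.

\begin{claim}\label{claim:sidon}
For every $\nu\in L\setminus\FF_q$, we have $\dim_{\FF_q}(U\cap\nu U)\leq 1$ and $\dim_{\FF_q}(W\cap\nu W)\leq 1$.
\end{claim}

\begin{proof}
The six products of two elements of $\{1,\theta,\theta^3\}$ are $1,\theta,\theta^2,\theta^3,\theta^4,\theta^6$. They are linearly independent over $\FF_q$, because the minimal polynomial of $\theta$ over $\FF_q$ has degree six and its coefficient of $X^5$ is $-\sum_i\theta_i\neq 0$. Identify $U$ with the linear forms in three variables by substituting $1,\theta,\theta^3$ for the variables. We have just seen that this substitution is injective on quadratic forms.

Suppose that $u=\nu v$ and $u'=\nu v'$, where $u,u',v,v'\in U$ and $u,u'$ are linearly independent over $\FF_q$. Then $uv'=u'v$ in $L$, so the same identity holds for the corresponding linear forms. By unique factorization, $u$ is an $\FF_q$-multiple of $u'$ or of $v$. The former contradicts independence, and the latter gives $\nu\in\FF_q$. This proves the first inequality.

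For the second, note that $W\cap\nu W=(U+\nu^{-1}U)^\perp$. Its dimension is $6-\dim_{\FF_q}(U+\nu^{-1}U)=\dim_{\FF_q}(U\cap\nu^{-1}U)\leq 1$.
\end{proof}

Next, we bound the number of ways to write an element of $L$ as a product.

\begin{claim}\label{claim:factor}
For every $z\in L^*$, there are at most six subspaces $\FF_qu$ with $u\in U\setminus\{0\}$ and $z\in uW$.
\end{claim}

\begin{proof}
Let $\Omega$ be the algebraic closure of $\FF_q$, and define $\iota:L\to\Omega^6$ by $\iota(x)=(x,x^q,\dots,x^{q^5})$. This map turns products into coordinatewise products, and it sends $\FF_q$-independent sets to $\Omega$-independent sets. Let $\overline U$ and $\overline W$ be the $\Omega$-spans of $\iota(U)$ and $\iota(W)$. Both have dimension three, and they are orthogonal with respect to the form $\sum_{i=0}^5\rho^{q^i}x_iy_i$.

A non-zero vector of $\overline U$ has the form $(g(\theta_0),\dots,g(\theta_5))$, where $g$ is a non-zero polynomial in the span of $1,X,X^3$. If $g$ had three roots among the $\theta_i$, then it would be a cubic with no $X^2$ term, so these roots would sum to zero. Hence, every non-zero vector of $\overline U$ has at least four non-zero coordinates.

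It follows that the projection of $\overline U$ onto any three coordinates is injective, and therefore bijective. So a vector that is orthogonal to $\overline U$ and supported on three coordinates is zero. Thus, every non-zero vector of $\overline W$ also has at least four non-zero coordinates. As $4+4>6$, the coordinatewise product $xy$ is non-zero for all non-zero $x\in\overline U$ and $y\in\overline W$.

Let $S$ be the set of pairs $([x],[y])\in\PP(\overline U)\times\PP(\overline W)$ such that $xy$ is a multiple of $\iota(z)$. This set is defined by bilinear equations. On $S$, the product $xy$ is a non-zero multiple of $\iota(z)$, so the bilinear form $x_0y_0$ does not vanish. By Lemma \ref{lem:bezout}, $|S|\leq 6$. Each factorization $z=uw$ with $u\in U$ and $w\in W$ gives the point $([\iota(u)],[\iota(w)])$ of $S$, and different subspaces $\FF_qu$ give different points.
\end{proof}

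\begin{proof}[Proof of Lemma \ref{lem:family}]
Let $\mu,\mu'\in L^*$ with $\mu'/\mu\notin K$. For all $\kappa\in K^*$ we have $\kappa\mu'/\mu\notin\FF_q$. By Claim \ref{claim:sidon} and Lemma \ref{lem:eigen}, the subplanes $B(\mu U)$ and $B(\mu'U)$ have at most three common points, and the same is true with $W$ in place of $U$. In particular, $|\cB|=|L^*/K^*|=q^4+q^2+1$. By Observation \ref{obs:dual}, the statement for $W$ shows that two members of $\cB$ have at most three common lines. This proves the first property.

Two distinct points $Kx$ and $Ky$ lie in $B(\mu U)$ if and only if $K\mu^{-1}$ is a common point of $B(x^{-1}U)$ and $B(y^{-1}U)$. Similarly, by Observation \ref{obs:dual}, two distinct lines $\ell_\lambda$ and $\ell_{\lambda'}$ belong to $B(\mu U)$ if and only if $K\mu$ is a common point of $B(\lambda^{-1}W)$ and $B(\lambda'^{-1}W)$. By the previous paragraph, there are at most three choices for $\mu K^*$ in each case. This proves the second property.

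For the third, let $P=Kx$ and $\ell=\ell_\lambda$. Since $P$ does not lie on $\ell$, we may rescale $\lambda$ so that $T(\lambda x)=1$. Suppose that $B(\mu U)$ contains both $P$ and $\ell$. After multiplying $\mu$ by an element of $K^*$, we have $x=\mu u$ for some $u\in U$. By Observation \ref{obs:dual}, $\lambda=\kappa\mu^{-1}w$ for some $w\in W$ and $\kappa\in K^*$. Now
$$1=T(\lambda x)=\kappa\, T(uw),$$
and $T(uw)\in\FF_q$, so $\kappa\in\FF_q$. Hence, $\lambda x=u\cdot\kappa w\in uW$. By Claim \ref{claim:factor}, there are at most six possibilities for $\FF_qu$, and each determines $\mu K^*=xu^{-1}K^*$.
\end{proof}

\section{Two common neighbours suffice}\label{sec:three}

Theorem \ref{thm:three} is a consequence of the following construction.

\begin{proposition}\label{prop:coset}
For every prime power $q\geq 3$, there is a tripartite $3$-closed graph with $3q^5$ vertices and at least $q^8$ triangles.
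\end{proposition}

\begin{proof}
Let $R$ be the path algebra over $\FF_q$ of a directed triangle, with all paths of length at least five set to zero. Explicitly, $R$ has a basis $e_{i,k}$, where $i\in\mathbb{Z}/3\mathbb{Z}$ and $0\leq k\leq 4$, and
$$e_{i,k}\,e_{j,l}=\begin{cases}e_{i,k+l}&\text{if } j\equiv i+k \pmod 3\text{ and }k+l\leq 4,\\ 0&\text{otherwise.}\end{cases}$$
We call $k$ the \emph{degree} of $e_{i,k}$, and write $g_{i,k}$ for the coefficient of $e_{i,k}$ in $g\in R$. Let $J^m$ be the ideal spanned by the basis elements of degree at least $m$. Then $\Gamma=1+J^1$ is a group of order $q^{12}$. For each $i$, it has the subgroups
\begin{align*}
X_i&=\{1+xe_{i,1}:x\in\FF_q\},\\
\Gamma_i&=\{1+xe_{i+1,1}+ye_{i+2,1}+ze_{i+1,2}:x,y,z\in\FF_q\}.
\end{align*}
Note that $\Gamma_i\cap\Gamma_{i+1}=X_{i+2}$ and $\Gamma_0\cap\Gamma_1\cap\Gamma_2=\{1\}$.

Fix distinct $\lambda_0,\lambda_1,\lambda_2\in\FF_q$. For $g\in R$, put $\varphi(g)=\sum_i\lambda_ig_{i,3}$ and $\psi(g)=\sum_ig_{i,4}$, and let
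$$H=\{g\in 1+J^3:\varphi(g)=\psi(g)=0\}.$$
Since $J^3J^3=0$, this is a subgroup of order $q^4$. Conjugation by $\Gamma$ preserves $1+J^3$, does not change the degree three part of its elements, and fixes $1+J^4$ pointwise. Therefore, every conjugate $\zeta$ of an element of $H$ satisfies
\begin{equation}\label{eq:zeta}
\zeta\in 1+J^3,\qquad \varphi(\zeta)=0,\qquad\text{and}\qquad \psi(\zeta)=0\ \text{ if }\ \zeta\in 1+J^4.
\end{equation}

Let $G$ be the tripartite graph whose part $V_i$ is the set of double cosets $Hg\Gamma_i$, where $g\in\Gamma$. Two vertices in different parts are adjacent if they intersect. Thus, the neighbours of $Hg\Gamma_i$ in $V_j$ are the double cosets $Hgk\Gamma_j$ with $k\in\Gamma_i$.

Elements of $\Gamma_i$ have no terms of degree three or four, so $\Gamma_i$ meets each conjugate of $H$ trivially. Hence, each double coset has size $q^7$, and $|V_i|=q^5$. Every $g\in\Gamma$ gives a triangle $\{Hg\Gamma_0,Hg\Gamma_1,Hg\Gamma_2\}$. Suppose that $g'$ gives the same triangle, and write $g'=h_igk_i$ with $h_i\in H$ and $k_i\in\Gamma_i$. Then $k_0,k_1,k_2$ are congruent modulo $J^3$, so they are equal, and hence equal to $1$. Thus $g'\in Hg$, and $G$ has at least $|\Gamma|/|H|=q^8$ triangles.

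We bound the common neighbourhoods in two claims. Shifting all indices $i$ cyclically only permutes the $\lambda_i$, so in both proofs it is enough to consider the parts $V_1$ and $V_2$.

\begin{claim}\label{claim:noC4}
The bipartite graph between any two parts of $G$ has no $4$-cycle.
\end{claim}

\begin{proof}
Let
$$A=\{1+a_1e_{2,1}+a_2e_{2,2}:a_1,a_2\in\FF_q\},\qquad B=\{1+b_1e_{1,1}+b_2e_{0,2}:b_1,b_2\in\FF_q\},$$
so that $\Gamma_1=AX_0$ and $\Gamma_2=BX_0$. For elements $1+a\in A$ and $1+b\in B$ written in this way, we have
\begin{equation}\label{eq:products}
\begin{split}
ab&=(a_1b_2+a_2b_1)e_{2,3},\\
ba&=a_1b_1e_{1,2}+a_2b_1e_{1,3}+a_1b_2e_{0,3}+a_2b_2e_{0,4}.
\end{split}
\end{equation}

Suppose that $u,u'\in V_1$ and $v,v'\in V_2$ form a $4$-cycle, and pick $g\in u\cap v$. As $X_0=\Gamma_1\cap\Gamma_2$, we can write $v'=Hg\alpha\Gamma_2$ and $u'=Hg\beta\Gamma_1$ with $\alpha=1+a\in A$ and $\beta=1+b\in B$. Here $a\neq 0$ and $b\neq 0$, since $v'\neq v$ and $u'\neq u$. Because $u'$ and $v'$ intersect, we have
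$$\alpha\beta'x=\zeta\beta\alpha'x'$$
for some $\alpha'\in A$, $\beta'\in B$, $x,x'\in X_0$ and $\zeta\in g^{-1}Hg$. The coefficients of $e_{0,1}$ show that $x=x'$, so $\alpha\beta'=\zeta\beta\alpha'$. Comparing the terms of degree one and two using \eqref{eq:products}, we obtain $\alpha'=\alpha$, $\beta'=\beta$ and $a_1b_1=0$. Consequently, $ab-ba\in J^3$ and
$$\zeta-1=(ab-ba)(\beta\alpha)^{-1}.$$
So $\zeta$ has the same degree three part as $ab-ba$, and \eqref{eq:zeta} gives
$$0=\varphi(\zeta)=(\lambda_2-\lambda_0)a_1b_2+(\lambda_2-\lambda_1)a_2b_1.$$
Since $a_1b_1=0$, one of the products $a_1b_2$ and $a_2b_1$ is zero. The $\lambda_i$ are distinct, so both are. It follows that $\zeta=1-a_2b_2e_{0,4}$, and now \eqref{eq:zeta} gives $a_2b_2=0$. We have shown that $a_ib_j=0$ for all $i,j\in\{1,2\}$. Hence, $a=0$ or $b=0$, a contradiction.
\end{proof}

\begin{claim}\label{claim:cross}
Two non-adjacent vertices in different parts of $G$ have at most one common neighbour.
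\end{claim}

\begin{proof}
Let $u\in V_1$ and $v\in V_2$ be non-adjacent, and let $w\in V_0$ be a common neighbour. Pick $g\in u\cap w$, so that $v=Hgk_0\Gamma_2$ for some $k_0\in\Gamma_0$. We can write $k_0=x_2\gamma x_1$, where $x_2\in X_2$, $x_1\in X_1$ and $\gamma=1+se_{1,2}$ for some $s\in\FF_q$. As $X_2=\Gamma_0\cap\Gamma_1$ and $X_1\subseteq\Gamma_2$, after replacing $g$ by $gx_2$ we have
$$u=Hg\Gamma_1,\qquad w=Hg\Gamma_0,\qquad v=Hg\gamma\Gamma_2.$$
Moreover, $s\neq 0$, since otherwise $g\in u\cap v$.

Let $w'$ be any common neighbour of $u$ and $v$, and choose $g'$ and $\gamma'=1+s'e_{1,2}$ for it in the same way. We have $g'\in Hg\Gamma_1$, and we are free to multiply $g'$ on the left by an element of $H$. So we may assume that $g'=gk$ with $k\in\Gamma_1$. Since $g'\gamma'\in v$, we have
$$k\gamma'=\zeta\gamma l$$
for some $l\in\Gamma_2$ and $\zeta\in g^{-1}Hg$. Modulo $J^3$, this says that $k+s'e_{1,2}\equiv l+se_{1,2}$. Neither $k$ nor $l$ involves $e_{1,2}$, so $s'=s$ and $k=l\in\Gamma_1\cap\Gamma_2=X_0$. Write $k=1+xe_{0,1}$. Then
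$$\zeta-1=(k\gamma-\gamma k)(\gamma k)^{-1}=xs(e_{0,3}-e_{1,3})(\gamma k)^{-1},$$
and \eqref{eq:zeta} gives $0=\varphi(\zeta)=xs(\lambda_0-\lambda_1)$. Hence, $x=0$, so $g'=g$ and $w'=w$.
\end{proof}

By Claim \ref{claim:noC4}, two vertices in the same part have at most one common neighbour in each of the other two parts. Together with Claim \ref{claim:cross}, this shows that $G$ is $3$-closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For large $n$, apply Proposition \ref{prop:coset} with the largest prime $q$ such that $3q^5\leq n$, and add isolated vertices. We obtain a tripartite $n$-vertex graph with $\Omega(n^{8/5})$ triangles, all of which are maximal cliques. It is $3$-closed, and hence $c$-closed for every $c\geq 3$.
\end{proof}

\section{Concluding remarks}

The exponent in Theorem \ref{thm:seven} equals the exponent in \eqref{eq:upper} for $c=3$. It is tempting to believe that $f(n,3)=\Theta(n^{7/4})$. This would follow from a version of Lemma \ref{lem:family} with the bounds three and six replaced by one and two, even for a family of only $\Omega(q^4)$ subplanes.

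For large $c$, the main remaining question is the following.

\begin{problem}
Is it true that for every $\varepsilon>0$ there is some $c$ such that $f(n,c)=\Omega(n^{2-\varepsilon})$?
\end{problem}

Iterating the argument from Section \ref{sec:seven} shows that a $c$-closed graph of bounded clique number has $O(n^{2-2^{1-m}})$ copies of $K_m$. The exponent is attained for $m=2$ by projective planes, and for $m=3$ by Theorem \ref{thm:explicit}. For $m=4$, one would like to extend the scalars in our graph from $\FF_q$ to $\FF_{q^2}$ and add a fourth part consisting of copies of the original graph. This does not work directly, because $\FF_{q^2}\otimes_{\FF_q}\FF_{q^2}$ is not a field, and its zero divisors create non-adjacent pairs with many common neighbours. We do not know whether the exponent $15/8$ can be reached.

\end{document}
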